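\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{conjecture}{Conjecture}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}

\title[Green function rigidity]{Green function rigidity in odd dimensions and in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
X. Chen and Y. Shi conjectured that a closed hypersurface of $\R^{n+1}$ is a round sphere as soon as one Green function of one of its GJMS operators depends on the chordal distance as it does on the sphere. We prove this for all GJMS operators when $n$ is odd or $n\leq4$, with no embeddedness or positivity assumption. In particular, the theorem of Lai and Zhang on the logarithmic Green function of a surface extends to the Paneitz operator in dimension four. For odd $n$ the result holds in every codimension, a statement which is false for each even $n$.
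\end{abstract}
\maketitle

\section{Introduction}

Chen and Shi \cite{CS} observed that the Green functions of the GJMS operators of a round sphere are elementary functions of the chordal distance. Recall that on a Riemannian manifold $(M^n,g)$, $n\ge2$, the GJMS operator $P_{2k}$ \cite{GJMS} is defined for all $k\geq1$ if $n$ is odd, and for $1\le k\leq n/2$ if $n$ is even. We call such $k$ \emph{admissible}. Here $P_2$ is the conformal Laplacian and $P_4$ is the Paneitz operator. For closed $M$, a Green function with pole $p$ is a solution of
\[
P_{2k}G=\delta_p\quad(2k\neq n),\qquad\qquad P_nG=\delta_p-\frac1{\Vol(M)}\quad(2k=n).
\]
On $\Sp^n\subset\R^{n+1}$, with position vector $y$, the formulas are the following.
\begin{itemize}
\item If $2k\neq n$, then for an explicit constant $c_{n,k}\neq0$,
\begin{equation}\label{G1}
G=c_{n,k}\,|y-y(p)|^{2k-n}.
\end{equation}
\item If $2k=n$, then with $c_n=2/((n-1)!\,|\Sp^n|)$ and any constant $c$,
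\begin{equation}\label{G2}
G=-c_n\log|y-y(p)|+c.
\end{equation}
\end{itemize}
They proposed that a single pole suffices to recognize the sphere.

\begin{conjecture}[\cite{CS}]\label{conj}
A smooth closed embedded hypersurface of $\R^{n+1}$ on which \eqref{G1} or \eqref{G2} holds, for one admissible $k$ and one point $p$, is a round sphere.
\end{conjecture}

The case $k=1$ is settled. For $n\geq3$ it is due to Chen--Shi \cite{CS} and Chen--Gan--Shi \cite{CGS}, who use the positive mass theorem. For $n=2$ it is due to Lai--Zhang \cite{LZ}, who use moving planes. For $k=2$, the conjecture is proved in \cite{CGS} when $n\geq5$ and $n\notin\{10,14,18,\dots\}$, under the additional hypothesis that the Yamabe constant is positive. Under that hypothesis it is also shown there that $M$ is conformal to $\Sp^3$ when $n=3$. The case $n=4$, which is the direct analogue of \cite{LZ}, is left open. We know of no earlier result for $k\geq3$, where the positive mass theorems used in these works are not available.

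In this paper we settle all odd dimensions and dimension four. Throughout, manifolds are connected and immersions are $C^\infty$.

\begin{theorem}\label{Tmain}
Let $n\geq2$ be odd or at most $4$, let $k$ be admissible, and let $y:M^n\to\R^{n+1}$ be an immersion of a closed manifold. If for some $p\in M$ the operator $P_{2k}$ has a Green function of the form \eqref{G1} or \eqref{G2}, then $y$ embeds $M$ as a round sphere.
\end{theorem}

When $2k\ne n$ the codimension can be arbitrary.

\begin{theorem}\label{Tcodim}
Let $y:M^n\to\R^N$, $n\ge3$, be an immersion of a closed manifold, and let $k\neq n/2$ be admissible. Suppose that \eqref{G1} holds for some $p$, and that either
\begin{enumerate}
\item[(i)] $n$ is odd, or
\item[(ii)] $n$ is even and $\dist(y(q),\Sigma)=o(|y(q)-y(p)|^{n/2})$ as $q\to p$, for some round $n$-sphere or $n$-plane $\Sigma$.
\end{enumerate}
Then $y$ embeds $M$ as a round $n$-sphere.
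\end{theorem}

For smooth surfaces, no global hypothesis is needed.

\begin{theorem}\label{Tsurf}
Let $y:M^2\to\R^3$ be an immersed surface, not necessarily complete, with $y^{-1}(0)=\{p\}$. If $\Delta_g\log|y|$ is a nonzero constant on $M\setminus\{p\}$, then $y(M)$ lies in a round sphere.
\end{theorem}

The proofs start at the pole and propagate from there. For Theorem~\ref{Tcodim} we invert about $y(p)$, as in \cite{CS}, and obtain a complete submanifold with zero $Q$-curvature. Its end is a graph, so there the metric is $\delta+h$ with $h\geq0$. This sign replaces the positive mass theorem. It forces $h$ to decay faster than any power, and it then yields a unique continuation principle, although the equation for the graph is totally degenerate. For $n=2k=4$ we show that the Taylor series of $M$ at $p$ is rotationally symmetric, by studying its divisibility by $|y|^2$. A Carleman estimate turns this into true symmetry, and a monotone quantity of Kazdan--Warner type \cite{KW} identifies the sphere.

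Two ideas come from \cite{CGS}, where they are applied to the leading Taylor coefficient of $M$ at $p$: averaging over spheres, and divisibility by the squared distance. Lemmas~\ref{Llead} and~\ref{Ldiv} develop them. We also point out that \cite{LZ} requires only $C^2$ regularity, whereas smoothness at $p$ is essential to our method. We do not prove the whole conjecture. For even $n\geq6$ and $k\geq2$ it remains open, apart from Theorem~\ref{Tcodim}(ii) and the cases in \cite{CGS}.

Section 2 contains the notation and four lemmas. Theorem~\ref{Tcodim} is proved in Section 3, and Theorems~\ref{Tmain} and~\ref{Tsurf} in Section 4. Section 5 gives examples that mark the limits of these results.

\section{Preparations}

\subsection{Basic setup}
We put $y(p)=0$ and $\rho=|y|^2$. A Green function is smooth away from its pole, so \eqref{G1} or \eqref{G2} implies $y\neq0$ on $M\setminus\{p\}$. We write $\Delta_g=\dv\nabla$, and $\Delta$ for the flat Laplacian. The symbol $O_*(|x|^a)$ denotes a quantity whose derivatives of order $i$ are $O(|x|^{a-i})$ for every $i\ge0$.

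We use the following standard properties of the GJMS operators \cite{GJMS,Br}. The principal part of $P_{2k}$ is $(-\Delta_g)^k$, and
\begin{equation}\label{cov}
P^{e^{2\omega}g}_{2k}\psi=e^{-(\frac n2+k)\omega}P^g_{2k}\big(e^{(\frac n2-k)\omega}\psi\big),\qquad P_{2k}1=\Big(\frac n2-k\Big)Q_{2k}.
\end{equation}
Here $Q_{2k}$ is a polynomial curvature invariant involving $2k$ derivatives of the metric. With $J=\mathrm{Scal}/(2(n-1))$, it equals $(-\Delta_g)^{k-1}J$ plus terms at least quadratic in the curvature and its derivatives. (By the Bianchi identities the linear part is a multiple of $\Delta_g^{k-1}J$, and the multiple is found by linearizing \eqref{cov} at the flat metric.) Hence, for a metric $\delta+h$ on a domain of $\R^n$,
\begin{equation}\label{Qexp}
2(n-1)Q_{2k}=(-\Delta)^{k-1}\cL h+N(h),\qquad \cL h=\partial_i\partial_jh_{ij}-\Delta h_{ii}.
\end{equation}
The remainder $N(h)$ is a finite sum of terms $a(h)\,\partial^{i_1}h\cdots\partial^{i_l}h$ with $a$ smooth, $l\geq2$, $i_1,\dots,i_l\ge0$ and $i_1+\dots+i_l=2k$. The adjoint of $\cL$ is $\cL^*\Phi=\partial^2\Phi-(\Delta\Phi)\delta$. With $r=|x|$,
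\begin{equation}\label{adj}
\cL^*r^a=-a\,r^{a-2}\big[(n-1)\,dr^2+(a+n-3)(\delta-dr^2)\big].
\end{equation}

\subsection{Metrics above the Euclidean metric}
In the next two lemmas, $h$ is a smooth \emph{positive semidefinite} symmetric $2$-tensor on $\{|x|>r_0\}\subset\R^n$, $r_0\ge0$, and $\delta+h$ has $Q_{2k}=0$.

\begin{lemma}\label{Llead}
Suppose that $h=h_0+O_*(r^{-m-1})$ at infinity, where $h_0\not\equiv0$ is homogeneous of degree $-m$ and $m\geq2$. Then $n=m+2+2i$ for some $i\in\{0,\dots,k-1\}$.
\end{lemma}

\begin{proof}
We have $h_0\geq0$. Since $N(h)=O(r^{-2m-2k})$, \eqref{Qexp} gives $\Delta^{k-1}\cL h_0=0$. Let $a=m+2-n$. Then $r^a\cL h_0-\langle h_0,\cL^*r^a\rangle$ is the divergence of a vector field homogeneous of degree $1-n$, so its integral over every annulus centered at $0$ vanishes. By \eqref{adj},
\[
\int_{\Sp^{n-1}}\cL h_0=(n-2-m)\int_{\Sp^{n-1}}\big\langle h_0,\,(n-1)\,dr^2+(m-1)(\delta-dr^2)\big\rangle ,
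\]
and the integral on the right is positive. If $n\neq m+2$, the spherical mean of $\cL h_0$ is therefore a nonzero multiple of $r^{-m-2}$. It is annihilated by $\Delta^{k-1}$, while
\[
\Delta^{k-1}r^{-m-2}=r^{-m-2k}\prod_{i=1}^{k-1}(m+2i)(m+2+2i-n).\qedhere
\]
\end{proof}

\begin{lemma}\label{Luc}
If $h=O_*(r^{-m})$ at infinity for every $m$, then $h\equiv0$ on $\{|x|>r_0\}$.
\end{lemma}

\begin{proof}
Fix $r_2>r_1>r_0$ and set
\[
\mu(t)=\int_{|x|>t}\tr h\,dx .
\]
This function is nonincreasing and decays faster than any power of $t$. For $|x|\geq r_1$, let $U$ be the unit ball centered at $x+x/|x|$. Then $x\in\overline U$, and $\|h\|_{L^1(U)}\leq\mu(|x|)$ because $|h|\leq\tr h$. For large $l$ we have the interpolation inequality $\|h\|_{C^{2k}(\overline U)}\leq C\|h\|_{L^1(U)}^{3/4}\|h\|_{C^l(\overline U)}^{1/4}$, and each derivative of $h$ is bounded on $\{r\geq r_1\}$. Thus
\[
|N(h)(x)|\leq C\mu(|x|)^{3/2}\qquad(|x|\geq r_1).
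\]

Let $\chi$ be a smooth cutoff which vanishes for $r\leq r_1$ and equals $1$ for $r\geq r_2$. Multiply \eqref{Qexp} by $\chi r^\tau$, where $\tau>2k$, and integrate by parts. By \eqref{adj}, $-\cL^*\Delta^{k-1}r^\tau\geq r^{\tau-2k}\delta$. As $h\geq0$, we obtain
\begin{equation}\label{moment}
\int_{r>r_2}r^{\tau-2k}\tr h\,dx\leq C\int_{r_2}^\infty t^{\tau+n-1}\mu(t)^{3/2}dt+C\tau^{2k}r_2^\tau ,
\end{equation}
with $C$ independent of $\tau$. The last term accounts for the annulus $r_1\le r\le r_2$.

Put $I(\tau)=\int_{r_2}^\infty t^{\tau-2k-1}\mu(t)\,dt<\infty$. The left side of \eqref{moment} equals $-\int_{r_2}^\infty t^{\tau-2k}\mu'(t)\,dt\geq(\tau-2k)I(\tau)$. The first term on the right is at most $C'I(\tau)$, since $t^{n+2k}\mu(t)^{1/2}$ is bounded. Hence $I(\tau)\leq C\tau^{2k}r_2^\tau$ for all large $\tau$. Letting $\tau\to\infty$ gives $\mu(t)=0$ for $t>r_2$. Since $r_2>r_0$ was arbitrary, $h\equiv0$.
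\end{proof}

\subsection{Hypersurfaces near the pole}
Now let $M$ be a hypersurface, with local unit normal $\nu$, second fundamental form $A=\nabla\nu$ and mean curvature $H=\tr A$. Set
\[
\sigma=\langle y,\nu\rangle,\qquad s=\sigma/\rho,\qquad Y=\tfrac12\nabla\rho=y-\sigma\nu,\qquad D=\nabla_Y .
\]
We identify vectors and covectors by means of $g$. Direct differentiation and the Codazzi equation give
\begin{gather}
|Y|^2=\rho-\sigma^2,\qquad\nabla Y=g-\sigma A,\qquad\nabla^2\sigma=DA+A-\sigma A^2,\label{basic}\\
\Delta_g\log|y|=\dv(Y/\rho)=\frac{n-2}{\rho}+2s^2-sH.\label{laplog}
\end{gather}
Near $p$ write $y=(z,f(z))$ with $z\in\R^n$ and $f=O(|z|^2)$. With $W=\sqrt{1+|\partial f|^2}$ and $\nu=(\partial f,-1)/W$,
\[
\rho=|z|^2+f^2,\qquad\sigma=\frac{z\cdot\partial f-f}{W},\qquad A_{ij}=\frac{f_{ij}}W .
\]
Let $\cO=\R[[z_1,\dots,z_n]]$, a unique factorization domain. The Taylor series of $\rho$ is prime in $\cO$, because its initial form $|z|^2$ is irreducible over $\R$. An identity between smooth functions and negative powers of $\rho$ passes to $\cO[\rho^{-1}]$ after clearing denominators. We use the same letter for a function and its series.

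\begin{lemma}\label{Ldiv}
Let $k$ be admissible. Suppose that, near $p$, either $2k\neq n$ and $P_{2k}\rho^{k-n/2}=0$ off $p$, or $2k=n$ and $P_n\log\rho$ extends smoothly across $p$. Then $s\in\cO$. In particular $f=s_0|z|^2+O(|z|^3)$, where $s_0$ is the constant term of $s$, and $p$ is umbilic.
\end{lemma}

\begin{proof}
For a function $\Psi$ of one variable, $P_{2k}\Psi(\rho)=\sum_{i=0}^{2k}b_i\Psi^{(i)}(\rho)$ with smooth coefficients $b_i$, where $b_{2k}=(-1)^k|\nabla\rho|^{2k}$, and $b_0=0$ if $2k=n$. In both cases $\Psi^{(2k)}(\rho)$ is a nonzero multiple of $\rho^{-k-n/2}$. Multiplying the equation by $\rho^{k+n/2}$, we find that $\rho$ divides $|\nabla\rho|^{2k}=4^k(\rho-\sigma^2)^k$ in $\cO$. So $\rho$ divides $\sigma$. Finally, $\sigma$ and $f$ have the same quadratic term.
\end{proof}

\subsection{Comparison of two graphs}
Let $\bar f=O(|z|^2)$ be a second smooth function. Its geometric quantities are marked by bars and regarded as functions of $z$. Put $\phi=f-\bar f$ and $[\phi]_l=\sum_{i\leq l}|z|^i|\partial^i\phi|$. We denote by $\cE^a_l$ any expression $\sum_{i\leq l}O_*(|z|^{a+i})\,\partial^i\phi$. It is bounded by $C|z|^a[\phi]_l$, and its first derivatives are of type $\cE^{a-1}_{l+1}$. The formulas above give
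\begin{equation}\label{diff}
\begin{gathered}
g-\bar g=\cE^0_1,\qquad\rho-\bar\rho=\cE^2_0,\qquad s-\bar s=\cE^{-2}_1,\\
A-\bar A=\cE^{-2}_2,\qquad H-\bar H=W^{-1}\Delta_g\phi+\cE^0_1 .
\end{gathered}
\end{equation}

\begin{lemma}\label{Lcomp}
Let $k\in\{1,2\}$. Suppose that $\sigma-s_0\rho\in\rho^k\cO$ and $\bar\sigma-s_0\bar\rho\in\bar\rho^k\cO$ for one constant $s_0$, and that
\begin{equation}\label{ineq}
|\Delta_g^k\phi|\leq C|z|^{-k}[\phi]_{2k-1}\qquad\text{near }0 .
\end{equation}
Then $\phi=0$ near $0$.
\end{lemma}

\begin{proof}
Suppose that the Taylor series of $\phi$ has a nonzero lowest term $\phi_m$, of degree $m\geq2$. By \eqref{ineq}, $\Delta^k\phi_m=0$. Write $\sigma=s_0\rho+\rho^kb$ and $\bar\sigma=s_0\bar\rho+\bar\rho^k\bar b$. Then $\sigma-\bar\sigma-\rho^k(b-\bar b)$ is a multiple of $\rho-\bar\rho$, which has order at least $m+2$. The lowest term of $\sigma-\bar\sigma$ is $(m-1)\phi_m$, so $|z|^{2k}$ divides $\phi_m$. But $\Delta^k$ is the adjoint of multiplication by $|z|^{2k}$ for the Fischer inner product on polynomials, so $\phi_m=0$. Thus $\phi$ vanishes to infinite order at $0$.

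The rest is a standard unique continuation argument. We use the Carleman estimate of Escauriaza--Vessella \cite{EV}, in the form given in \cite{NRT}. On a small ball there is an increasing radial weight $\varpi$, comparable to $|z|$ and with $\varpi=O_*(|z|)$, with the following property. Writing $\|\psi\|_a=\|\varpi^{-a}\psi\|_{L^2}$, we have
\begin{equation}\label{carl}
a^{3/2}\|\psi\|_{a+3/2}+a^{1/2}\|\partial\psi\|_{a+1/2}\leq C\|\Delta_g\psi\|_a
\end{equation}
for all large $a$ and all smooth $\psi$ compactly supported in the punctured ball. Here and below $C$ is independent of $a$. Applying \eqref{carl} to $\Delta_g\psi$, and then to $\psi$ with $a+\frac32$ in place of $a$, we get
\[
a^3\|\psi\|_{a+3}+a^2\|\partial\psi\|_{a+2}+a^{3/2}\|\Delta_g\psi\|_{a+3/2}+a^{1/2}\|\partial\Delta_g\psi\|_{a+1/2}\leq C\|\Delta_g^2\psi\|_a .
\]
The $W^{2,2}$ estimate for $\varpi^{-a}\psi$ gives
\[
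\|\partial^2\psi\|_a\leq C\big(\|\Delta_g\psi\|_a+a\|\partial\psi\|_{a+1}+a^2\|\psi\|_{a+2}\big).
\]
Use this for $\psi$ with index $a+1$, and then for $\partial\psi$ with index $a$. It follows that $a\|\partial^2\psi\|_{a+1}+\|\partial^3\psi\|_a\leq C\|\Delta_g^2\psi\|_a$. Altogether,
\[
a^{1/2}\big\||z|^{-1}[\psi]_1\big\|_a\leq C\|\Delta_g\psi\|_a,\qquad\big\||z|^{-3}[\psi]_3\big\|_a\leq C\|\Delta_g^2\psi\|_a .
\]
By approximation these hold for $\psi=\chi\phi$, where $\chi$ is a cutoff equal to $1$ on $\{|z|\leq\epsilon\}$. On that ball, \eqref{ineq} lets us absorb the right side into the left, by taking $a$ large if $k=1$ and by fixing $\epsilon$ small if $k=2$. What remains is $\|\varpi^{-a}\phi\|_{L^2(|z|<\epsilon)}\leq C\varpi(\epsilon)^{-a}$. Letting $a\to\infty$ gives $\phi=0$ for $|z|<\epsilon$.
\end{proof}

\section{Proof of Theorem~\ref{Tcodim}}

{\bf 1. The inverted submanifold}

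Let $M'=M\setminus\{p\}$ and $X=y/|y|^2:M'\to\R^N$. This is a proper immersion, so its induced metric $\tilde g=\rho^{-2}g$ is complete. By \eqref{cov} and \eqref{G1},
\[
P^{\tilde g}_{2k}1=|y|^{n+2k}P^g_{2k}|y|^{2k-n}=0 .
\]
Hence $\tilde g$ has $Q_{2k}=0$.

Near $p$ write $y=(z,f(z))\in\R^n\times\R^{N-n}$ with $f=O(|z|^2)$. In polar coordinates $z=t\theta$ we have $f=t^2f_1(t,\theta)$, with $f_1$ smooth up to $t=0$. Then $X=(x,u)$, where
\[
x=r\theta,\qquad\frac1r=t\,(1+t^2|f_1|^2),\qquad u=\frac{f_1}{1+t^2|f_1|^2}.
\]
So the end of $M'$ is the graph of a map $u(x)$ which is a smooth function of $(1/r,\theta)$ up to $1/r=0$. In particular $u$ has an expansion $u\sim\sum_{j\geq0}r^{-j}u_j(\theta)$, which can be differentiated term by term. On the end,
\[
\tilde g=\delta+h,\qquad h_{ij}=\langle\partial_iu,\partial_ju\rangle,\qquad h\geq0 .
\]

\medskip
{\bf 2. The end is flat}

Suppose that some term of the expansion is nonconstant, and let $r^{-j}u_j$ be the first. Then Lemma~\ref{Llead} applies with $m=2j+2$, and gives
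\begin{equation}\label{except}
n=2j+4+2i\qquad\text{for some }0\leq i\leq k-1 .
\end{equation}
This is impossible in case (i).

In case (ii), $\Sigma$ passes through $0$, and inversion maps it to an $n$-plane. Inversion divides the distance between two points by the product of their norms, so the distance from $(x,u(x))$ to this plane is $o(r^{2-n/2})$. As $u$ is bounded and $n\ge4$, the plane is horizontal, and $u$ differs from a constant by $o(r^{2-n/2})$. Hence $j>n/2-2$, which again contradicts \eqref{except}.

Therefore $h=O_*(r^{-m})$ for every $m$. By Lemma~\ref{Luc}, $u$ equals a constant vector $e$ near infinity.

\medskip
{\bf 3. Continuation to the whole manifold}

We now have a local isometry $\iota$ from the exterior of a ball in $\R^n$ to $M'$, with $X(\iota(x))=(x,e)$. Extend it, keeping this property, to the largest possible domain $\{|x|>r_0\}$, $r_0\geq0$. By completeness, $\iota$ extends continuously to $\{|x|\geq r_0\}$. Let $\pi:\R^N\to\R^n$ be the projection. The tangent planes at the new points are horizontal, so $\pi\circ X$ is a local diffeomorphism there.

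Suppose that $r_0>0$. The map $\pi\circ X$ is injective on the compact set $\iota(\{|x|=r_0\})$, hence on a neighborhood of it. So the graph extends smoothly to a graph $(x,u(x))$ over $\{|x|>r_0-\epsilon\}$, with $u=e$ for $|x|\geq r_0$. Lemma~\ref{Luc} gives $u\equiv e$, contrary to the choice of $r_0$.

Thus $\iota$ is an injective local isometry $\R^n\to M'$. It is onto, because $\R^n$ is complete and $M'$ is connected. So $X$ maps $M'$ diffeomorphically onto an $n$-plane. This plane misses the origin, since $X$ does not vanish. Inverting back, $y$ embeds $M$ as a round sphere. \qed

\section{Proof of Theorems~\ref{Tmain} and~\ref{Tsurf}}

\begin{proof}[Proof of Theorem~\ref{Tsurf}]
By \eqref{laplog}, $2s^2-sH$ is a nonzero constant, as in \cite{LZ}. By Lemma~\ref{Ldiv}, $s\in\cO$ and $H(p)=4s_0$, so the constant is $-2s_0^2$. After scaling and reflecting, $s_0=\frac12$. Then $s$ never vanishes, and
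\begin{equation}\label{surf}
H-2=\frac{(2s-1)^2}{2s}\qquad\text{on }M\setminus\{p\}.
\end{equation}
Take $\bar f=1-\sqrt{1-|z|^2}$, for which $\bar s=\frac12$ and $\bar H=2$. We have $s-\bar s=O(|z|)$, and also $|s-\bar s|\leq C|z|^{-2}[\phi]_1$ by \eqref{diff}. So \eqref{surf} and \eqref{diff} give $|\Delta_g\phi|\leq C|z|^{-1}[\phi]_1$. By Lemma~\ref{Lcomp}, $M$ is spherical near $p$. Equation \eqref{surf} is elliptic and analytic, so the connected surface $M\setminus\{p\}$ is real analytic \cite{Mo}. It therefore lies in that sphere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmain}]
For odd $n$, use Theorem~\ref{Tcodim}(i). For $(n,k)=(4,1)$, the pole is umbilic by Lemma~\ref{Ldiv}, so Theorem~\ref{Tcodim}(ii) applies. For $n=2$, Theorem~\ref{Tsurf} shows that $y$ is a local diffeomorphism from the closed manifold $M$ into a sphere, hence a diffeomorphism.

It remains to treat $n=4$, $k=2$. Rescale so that $\Vol(M)=|\Sp^4|=8\pi^2/3$, and put $w=\log|y|$. Since $c_4=1/(8\pi^2)$, the hypothesis gives
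\begin{equation}\label{main}
P_4w=3\qquad\text{on }M\setminus\{p\}.
\end{equation}

{\bf 1. The equation in extrinsic terms}

In dimension four, $Q_4=-\Delta_gJ+4\sigma_2(\text{Schouten tensor})$, where $\sigma_2$ is the second elementary symmetric function. Under a conformal change, $e^{4\omega}Q_4^{e^{2\omega}g}=Q_4^g+P_4^g\omega$. By the Gauss equation, $J=\frac13\sigma_2(A)$ and $Q_4=-\Delta_gJ+\cQ(A)$, where $\cQ$ is a universal homogeneous quartic polynomial. Set
\[
B=A-2sg,\qquad K=\tfrac13\sigma_2(B)=\tfrac16\big((\tr B)^2-|B|^2\big).
\]
The inverted hypersurface has metric $\tilde g=\rho^{-2}g$ and shape operator $\pm\rho B$. Hence $\tilde J=\rho^2K$, and
\[
Q_4-2P_4w=\rho^{-4}\tilde Q_4=-\dv\big(\rho^{-2}\nabla(\rho^2K)\big)+\cQ(B).
\]
Since $J-K=2sH-8s^2$, equation \eqref{main} becomes
\begin{equation}\label{ext}
\Delta_g(4s^2-sH)+2\dv\Big(\frac{KY}\rho\Big)+\frac12\big(\cQ(A)-\cQ(B)\big)=3 .
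\end{equation}
In graph coordinates around any point other than $p$, this is an analytic quasilinear equation of fourth order, with principal part a nonzero multiple of $s\Delta_g^2$. By \cite{Mo}, $M$ is real analytic wherever $\sigma\neq0$.

\medskip
{\bf 2. The Taylor series at the pole}

In this step all functions and tensors are formal series, and $\equiv$ means congruence modulo $\rho$. By Lemma~\ref{Ldiv}, $s\in\cO$. We claim that
\begin{equation}\label{claim}
s\equiv s_0,\qquad\text{that is,}\qquad\sigma-s_0\rho\in\rho^2\cO .
\end{equation}

On components, $D$ is the Euler operator $z\cdot\partial$ plus terms that raise the degree. So $D+i$ is bijective for $i>0$, and $D$ is bijective on series without constant term. By \eqref{basic}, $(D+i)(\rho T)=\rho\,(D+i+2-2s^2\rho)T$. Thus $D+i$ maps the multiples of $\rho$ onto themselves for $i\geq0$. Consequently, $(D+i)T\equiv0$ implies $T\equiv0$ if $i>0$, and $DT\equiv0$ implies that $T$ is congruent to its constant term.

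The first and third terms in \eqref{ext} belong to $\cO$, hence so does the second. By \eqref{laplog},
\[
\dv(KY/\rho)=\rho^{-1}(D+2)K+K(2s^2-sH).
\]
Therefore $(D+2)K\equiv0$, and so $K\equiv0$.

Next we compute $K$ modulo $\rho$. Write $a\odot b=\frac12(a\otimes b+b\otimes a)$. Substituting $\sigma=\rho s$ in the last identity of \eqref{basic} gives
\[
(D+1)A\equiv2sg+4\,Y\odot ds .
\]
Let $\eta=(D+1)^{-1}s$. From $\nabla Y\equiv g$ we get $DY\equiv Y$ and $D(d\eta)\equiv d(D\eta)-d\eta$, so $(D+1)(Y\odot d\eta)\equiv Y\odot ds$. It follows that
\[
A\equiv2\eta g+4\,Y\odot d\eta,\qquad B\equiv-2(D\eta)g+4\,Y\odot d\eta .
\]
As $|Y|^2\equiv0$, we find $\tr B\equiv-4D\eta$ and $|B|^2\equiv8(D\eta)^2$. Hence $K\equiv\frac43(D\eta)^2$. Since $\rho$ is prime, $D\eta\equiv0$. Then $Ds=(D+1)D\eta\equiv0$, which proves \eqref{claim}.

\medskip
{\bf 3. Rotational symmetry near the pole}

By \eqref{claim}, $f=s_0|z|^2+O(|z|^4)$. As functions on a punctured neighborhood of $p$, we therefore have
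\[
s=s_0+O_*(|z|^2),\quad H=8s_0+O_*(|z|^2),\quad B=O_*(|z|^2),\quad K=O_*(|z|^4).
\]
If $s_0=0$, the left side of \eqref{ext} tends to $0$ at $p$, which is absurd. After a reflection, $s_0>0$.

Let $\Theta\in O(4)$ and $\bar f=f\circ\Theta$. The graph of $\bar f$ also satisfies \eqref{ext} and \eqref{claim}. Since $4s+4\bar s-\bar H=O_*(|z|^2)$, \eqref{diff} gives
\begin{align*}
(4s^2-sH)-(4\bar s^2-\bar s\bar H)&=(4s+4\bar s-\bar H)(s-\bar s)-s(H-\bar H)\\
&=-sW^{-1}\Delta_g\phi+\cE^0_1 .
\end{align*}
Both $sW^{-1}$ and $4\bar s^2-\bar s\bar H$ are constants up to $O_*(|z|^2)$. So the first terms of \eqref{ext} for $f$ and $\bar f$ differ by $-sW^{-1}\Delta_g^2\phi+\cE_3^{-2}$. Also $B-\bar B=\cE^{-2}_2$, whence $K-\bar K=\cE^0_2$, and the second terms differ by $\cE^{-2}_3$. The third terms differ by $\cE_2^{-2}$. Subtracting the two equations, we obtain
\[
|\Delta_g^2\phi|\leq C|z|^{-2}[\phi]_3 .
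\]
By Lemma~\ref{Lcomp}, $f=f\circ\Theta$ near $0$. Since $f$ is analytic on a fixed punctured ball, it is radial on that ball.

\medskip
{\bf 4. The meridian and a monotone quantity}

Let $\ell_*\in(0,\infty]$ be maximal such that, for $0<\ell<\ell_*$ and all $\theta\in\Sp^3\subset T_pM$, we have $\sigma\neq0$ at $\exp_p(\ell\theta)$ and
\begin{equation}\label{rot}
y(\exp_p(\ell\theta))=(R(\ell)\theta,Z(\ell)),\qquad R(\ell)>0 .
\end{equation}
Write $(R,Z)=e^w(\sin\alpha,\cos\alpha)$ with $0<\alpha<\pi$. Then $|\sigma|=e^{2w}|d\alpha/d\ell|$, so $\alpha$ decreases strictly from $\pi/2$. Hence $\exp_p$ embeds the open ball of radius $\ell_*$ in $M$. As $M$ is compact, $\ell_*<\infty$, and $R$, $Z$ are smooth on $[0,\ell_*]$. The points $\exp_p(\ell_*\theta)$ differ from $p$, for otherwise $\alpha$ would tend to $\pi/2$ as $\ell\to\ell_*$.

If $R$ and $\sigma$ were both nonzero at $\ell_*$, then \eqref{rot} would persist beyond $\ell_*$ by analyticity. So one of the following holds at $\ell_*$:
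\[
\text{(a)}\quad R>0\ \text{ and }\ d\alpha/d\ell=0;\qquad\qquad\text{(b)}\quad R=0 .
\]

Let $dt=d\ell/R$, so that $g=R^2(dt^2+g_{\Sp^3})$ and $p$ corresponds to $t=-\infty$. Primes denote derivatives in $t$. On the cylinder, the Paneitz operator acts on functions of $t$ as $\partial_t^4-4\partial_t^2$. With $v=w'$, equation \eqref{main} and the unit speed condition read
\begin{equation}\label{ode}
v'''-4v'=3R^4,\qquad v^2+\alpha'^2=\sin^2\alpha .
\end{equation}
By the Cauchy--Schwarz inequality,
\begin{equation}\label{cs}
|v\pm\alpha'\cot\alpha|\leq1,\qquad\text{and in particular}\qquad(\log R)'=v+\alpha'\cot\alpha\leq1 .
\end{equation}
The function $v$ is smooth in $\ell$ at $\ell=0$, with value $1$. So $v\to1$ and $v',v''\to0$ as $t\to-\infty$. If $V(t)=2\pi^2\int_{-\infty}^tR^4$ is the volume swept out up to time $t$, then
\begin{equation}\label{flux}
F:=4v-v''=4-3\int_{-\infty}^tR^4=4\Big(1-\frac{V(t)}{\Vol(M)}\Big)\geq0 .
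\end{equation}
Define
\[
E=(2v-1)F-4v^2+v'^2+\tfrac34R^4 .
\]
Then $E(-\infty)=0$, and by \eqref{ode} and \eqref{cs},
\begin{equation}\label{mono}
E'=3R^4\,(1-v+\alpha'\cot\alpha)\geq0 .
\end{equation}

\medskip
{\bf 5. Case (a) does not occur}

In case (a), $\ell_*$ corresponds to a finite time $t_*$, at which $\alpha'=0$ and $|v|=\sin\alpha\in(0,1)$. Differentiating the second equation of \eqref{ode} once gives $v'(t_*)=0$. Differentiating it twice gives, at $t_*$,
\[
vv''=\alpha''(\sin\alpha\cos\alpha-\alpha'')\leq\tfrac14v^2(1-v^2).
\]
The first equation of \eqref{ode} says that $(e^{2t}(v''-2v'))'=3e^{2t}R^4$. Also $R(t)\geq R(t_*)e^{t-t_*}$ by \eqref{cs}. Hence
\[
v''(t_*)=3\int_{-\infty}^{t_*}e^{2(t-t_*)}R^4\,dt\geq\tfrac12R(t_*)^4>0 .
\]
By \eqref{flux}, $v(t_*)>0$. So $v''\leq\frac14v(1-v^2)\leq\frac12v(1-v)$ at $t_*$, and
\[
E(t_*)=-4v(1-v)+(1-2v)v''+\tfrac34R^4\leq-4v(1-v)+\tfrac52v''<0 .
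\]
This contradicts \eqref{mono}.

\medskip
{\bf 6. Case (b) gives the sphere}

In case (b), $t\to+\infty$ as $\ell\to\ell_*$, and $w$ is smooth in $\ell$ at $\ell_*$. Since $\partial_t=R\,\partial_\ell$, the functions $v$, $v'$, $v''$ tend to $0$, and so do $F$ and $E$. By \eqref{mono}, $v-\alpha'\cot\alpha\equiv1$. This is an equality case of \eqref{cs}, so
\[
v=\sin^2\alpha,\qquad\alpha'=-\sin\alpha\cos\alpha .
\]
Then $(\log\cos\alpha)'=w'$, so $e^w$ is a constant multiple of $\cos\alpha$. This is the equation of a round sphere through the origin. Because $F\to0$, \eqref{flux} shows that the region \eqref{rot} has full volume, hence is dense in $M$. Thus $y$ is a local diffeomorphism from $M$ into that sphere, and therefore a diffeomorphism.
\end{proof}

\section{Further discussion}

We end with three remarks on even dimensions.

First, the codimension cannot be arbitrary for any even $n$. Give $\R P^n$ its metric of curvature one. The Veronese map $y([\xi])=\xi\xi^T/\sqrt2$, $\xi\in\Sp^n$, embeds it isometrically in the space of symmetric matrices, and $|y(q)-y(p)|=\sin d$, where $d$ is the intrinsic distance. A Green function of $\R P^n$ is the sum of the spherical Green functions with two antipodal poles, and these poles lie at chordal distances $2\sin\frac d2$ and $2\cos\frac d2$. Now
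\[
\log\big(2\sin\tfrac d2\big)+\log\big(2\cos\tfrac d2\big)=\log(2\sin d),\qquad
\big(2\sin\tfrac d2\big)^{-2}+\big(2\cos\tfrac d2\big)^{-2}=(\sin d)^{-2}.
\]
So \eqref{G2} holds for $n=2k$, and \eqref{G1} holds for $n=2k+2$, at every pole. In particular the theorem of \cite{LZ} fails for surfaces in $\R^5$, and hypothesis (ii) cannot simply be dropped from Theorem~\ref{Tcodim}.

Second, for hypersurfaces Lemma~\ref{Ldiv} shows that the pole is umbilic for every $n$ and every admissible $k$. So a closed hypersurface on which \eqref{G1} or \eqref{G2} holds for a dense set of poles is a round sphere. For $k\leq2$ and all poles, this was proved in \cite{CS}.

Finally, Steps 1 and 2 of Section 3 are local. In odd dimensions they show that every smooth germ at $0$ satisfying $P_{2k}|y|^{2k-n}=0$ is spherical or planar. This fails whenever $\beta=n/2-k$ is an odd integer with $\beta\ge3$. Consider the radial graph with $u'(r)=2(r^{2\beta}-4)^{-1/2}$ and $u(\infty)=0$. The substitution $r^\beta=|\xi|^\beta+|\xi|^{-\beta}$ turns its metric into
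\[
\big(1+|\xi|^{2k-n}\big)^{\frac4{n-2k}}|d\xi|^2 ,
\]
which has $Q_{2k}=0$ by \eqref{cov}. As $\beta$ is odd, $u$ is an analytic function of $r^{-2}$ near infinity. The inverted graph is therefore a real analytic, nonspherical germ at $0$ on which $P_{2k}|y|^{2k-n}=0$. For $k=2$ these dimensions are $n=10,14,18,\dots$, exactly those excluded in \cite{CGS}. For such $(n,k)$, a proof of Conjecture~\ref{conj} must use that $M$ is closed.

\end{document}
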